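\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\EXPT}{\mathsf{EXPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CSAT}{\textnormal{\textsc{Circuit-Sat}}}
\newcommand{\val}{\mathrm{val}}

\title{A Relativization Barrier for Turing Kernelization Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many problems have no polynomial kernel unless the polynomial hierarchy collapses. Whether polynomial Turing kernels can be excluded on the same grounds is a central open question in kernelization. We show that no relativizing argument can do so. We construct an oracle relative to which the polynomial hierarchy is infinite, and a parameterized problem in $\NP$ has a polynomial Turing kernel, with queries to an $\NP$ language, \emph{if and only if} it can be solved in time $2^{k^{\Oh(1)}}n^{\Oh(1)}$. Relative to this oracle, the trivial obstruction to Turing kernelization is the only one.

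For any fixed $\delta>0$, we can also ensure that satisfiability of circuits with $k$ inputs cannot be decided in time $2^{k-k^\delta}n^{\Oh(1)}$. This is tight, because a polynomial Turing kernel for that problem yields such an algorithm for some $\delta>0$. Relative to the same oracle, an $\NP$-complete problem is adaptively random-self-reducible. Hence the theorem of Feigenbaum and Fortnow has no relativizing extension to adaptive reductions.
\end{abstract}

\section{Introduction}

A \emph{polynomial kernel} shrinks an instance with parameter $k$, in polynomial time, to an equivalent instance of size $k^{\Oh(1)}$. The limits of this kind of preprocessing are well understood. By work of Bodlaender et al.~\cite{BDFH}, Fortnow and Santhanam~\cite{FS}, and Drucker~\cite{Dru}, many problems have no polynomial kernel unless $\NP\subseteq\coNP/\mathsf{poly}$, in which case the polynomial hierarchy collapses~\cite{Yap}.

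A \emph{polynomial Turing kernel} solves the instance in polynomial time with the help of any number of adaptive queries of size $k^{\Oh(1)}$. Some problems have such a kernel although the lower bounds above apply to them~\cite{BFFLSV}. Dell and van Melkebeek~\cite{DvM} extended the lower bounds to adaptive protocols, but they bound the \emph{total} length of the queries, which may be large for a Turing kernel. Witteveen et al.~\cite{WBT} separated several types of kernels unconditionally, using problems constructed for this purpose.

For problems in $\NP$ there is one obvious obstruction. The queries can be answered by exhaustive search, so a polynomial Turing kernel gives an algorithm with running time $2^{k^{\Oh(1)}}n^{\Oh(1)}$. The class of problems with such an algorithm is called $\EXPT$. Most problems studied in kernelization belong to it. To deal with these, Hermelin et al.~\cite{HKSWW} introduced classes $\mathsf{WK}[1]\subseteq\mathsf{MK}[2]\subseteq\dots\subseteq\EXPT$ and conjectured that $\mathsf{WK}[1]$-hard problems have no polynomial Turing kernels.

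The starting point of this paper is the work of Hols, Kratsch, and Pieterse~\cite{HKP}. They gave $(1+\varepsilon)$-approximate Turing kernels for \textsc{Independent Set} and many other problems parameterized by treewidth. The evidence that approximation is needed there is $\mathsf{MK}[2]$-hardness. Kratsch and Kunz~\cite{KK} later excluded approximate Turing kernels for \textsc{Dominating Set} under the Exponential Time Hypothesis (see~\cite{MIT} on the recently announced refutations of that hypothesis). Their proof answers the queries with an approximation algorithm, so it does not apply when queries are answered exactly. In that setting they also rely on $\mathsf{MK}[2]$-hardness. All of this leads to one question: \emph{can polynomial Turing kernels be ruled out, for any problem in $\NP\cap\EXPT$, under the assumption that the polynomial hierarchy is infinite?}

\subparagraph{Our results}
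We show that the answer is no for all relativizing proofs. For every $\delta>0$ we construct an oracle relative to which the following hold (Theorem~\ref{thm:main}).
\begin{enumerate}[label=(\alph*)]
\item The polynomial hierarchy is infinite.
\item A problem in $\NP$ has a polynomial Turing kernel, with queries to an $\NP$ language, if and only if it lies in $\EXPT$.
\item \CSAT{} with $k$ inputs cannot be solved in time $2^{k-k^\delta}n^{\Oh(1)}$.
\end{enumerate}
Statement~(b) includes problems whose definition refers to the oracle. An example is \CSAT{} with oracle gates, parameterized by the number of inputs. The argument of Fortnow and Santhanam relativizes, so by~(a) this problem still has no ordinary polynomial kernel.

Statement~(c) shows that very strong running time hypotheses do not help either, and it marks the point where they begin to help. A polynomial Turing kernel for \CSAT{} implies an algorithm with running time $2^{k-k^\delta}n^{\Oh(1)}$ for \emph{some} $\delta>0$. An exact polynomial Turing kernel for \textsc{Independent Set} parameterized by treewidth implies the same for formulas (Theorem~\ref{thm:speedup}).

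The oracle also bears on an older question. Feigenbaum and Fortnow~\cite{FF} proved that $\NP$-complete sets have no \emph{non-adaptive} random-self-reductions unless the hierarchy collapses; see also~\cite{BT}. Adaptive reductions are known to be more powerful for some sets~\cite{FFLS}. Relative to our oracle, an $\NP$-complete set has one (Corollary~\ref{cor:rsr}).

We do not decide the conjecture of Hermelin et al. Our result says that deriving it from an infinite hierarchy needs a non-relativizing idea.

\subparagraph{Overview}
Section~\ref{sec:specific} derives faster algorithms from Turing kernels for specific problems. Section~\ref{sec:general} constructs the oracle. The answer to each instance is stored at an address made up of many short secrets. Each secret consists of the low digits of a maximum, so binary search finds it with short $\NP$ queries. A nondeterministic machine can only certify lower bounds on a maximum, and has trouble recognizing the right address. The main difficulty is that few secrets protect very many answers, and these answers depend on the secrets and on each other.

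We use several known ideas. Oracles that encode their own computations go back to~\cite{BGS}, and Aaronson et al.~\cite{AIK} hide such encodings from the polynomial hierarchy. The treatment of pairs of machines is borrowed from generic oracles~\cite{BI}. The proof of Lemma~\ref{lem:high} adapts the threshold shift of the sparse vector technique~\cite{DNRRV}, Kelley's proof of the switching lemma~\cite{Kel}, and closures in expanders as used in proof complexity~\cite{ABRW}.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. An \emph{oracle} $A$ assigns a bit $A(\xi)$ to every string $\xi$, and we call these strings \emph{positions}. Decision trees never read a position twice on one path. Running times that are not up to a polynomial refer to random access machines.

\subparagraph{Turing kernelization}
An instance of a parameterized problem is a string $x$ of length $n$ that contains its parameter $k$ in unary. We assume $n\ge k\ge2$. The class $\EXPT^A$ consists of the problems that can be solved deterministically in time $2^{k^{\Oh(1)}}n^{\Oh(1)}$ with access to $A$.

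\begin{definition}[cf.~\cite{HKSWW}]
A \emph{polynomial Turing kernel} for a problem $Q$ \emph{into} a language $L$ is a deterministic polynomial-time algorithm that decides $Q$ using queries to $L$ of length $k^{\Oh(1)}$. \emph{Relative to $A$}, the algorithm also has unrestricted access to $A$, like every other machine.
\end{definition}

When $L$ is not mentioned, it is a language in $\NP$, or in $\NP^A$ in the relativized setting. If $Q$ is complete for this class, then one can take $L=Q$, which is the usual definition. In $\CSAT^A$ we are given a circuit that may contain gates for $A$, and ask whether it is satisfiable. The parameter is the number of inputs. This problem is $\NP^A$-complete and lies in $\EXPT^A$.

\subparagraph{Constant-depth circuits}
The formula $\mathsf{Sipser}_q$ of Rossman, Servedio, and Tan is a monotone read-once formula with $q$ alternating layers of AND and OR gates. Gates in the same layer have the same fan-in. It is defined for arbitrarily large numbers $N$ of variables.

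\begin{theorem}[{\cite[Theorem 1]{RST}}]\label{thm:rst}
Fix $q\ge2$. Every circuit of depth at most $q-1$ and size at most $2^{N^{1/(6(q-1))}}$ agrees with the $N$-variable formula $\mathsf{Sipser}_q$ on at most a $\frac12+o(1)$ fraction of the inputs.
\end{theorem}

\section{Turing kernels for specific problems}\label{sec:specific}

We begin with what a Turing kernel does imply. Since there are few short queries, all answers can be stored in a table and reused.

\begin{theorem}\label{thm:speedup}
\begin{enumerate}[label=(\roman*)]
\item Let $A$ be any oracle. If $\CSAT^A$ has a polynomial Turing kernel relative to $A$, then for some $\delta>0$ it can be solved in time $2^{k-k^\delta}n^{\Oh(1)}$ with access to $A$.
\item If \textsc{Independent Set} parameterized by treewidth has a polynomial Turing kernel, then for some $\delta>0$ satisfiability of Boolean formulas of size $n$ with $k$ variables can be decided in time $2^{k-k^\delta}n^{\Oh(1)}$.
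\end{enumerate}
\end{theorem}
\begin{proof}
(i) There is a constant $b\ge2$ such that, for large $k'$, all queries that are allowed for parameter $k'$ can be answered and tabulated in time $2^{(k')^b}$. Given a circuit with $k$ inputs, build the table for $k':=\lfloor(k/2)^{1/b}\rfloor$. For each assignment to the first $k-k'$ inputs, run the kernel on the remaining circuit and look up its queries. This takes time $2^{k/2}+2^{k-k'}n^{\Oh(1)}$, so any $\delta<1/b$ works.

(ii) It suffices to turn a formula with $k'$ variables and gates of fan-in at most two into an equivalent instance with a tree decomposition of width $2k'+\Oh(1)$. Introduce a variable for each gate, describe the gate by a constant number of clauses, and add a unit clause for the output. Then apply the standard reduction, as in~\cite{HKP}. Each variable yields two adjacent literal vertices. Each clause yields a clique with one vertex per literal, joined to the vertex of the opposite literal. The formula is satisfiable if and only if some independent set meets all these pairs and cliques. The decomposition follows the formula. The bag of a gate contains the vertices of its clauses, and the literal vertices of the gate, its children, and all $k'$ original variables.
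\end{proof}

By Williams' connection between algorithms and lower bounds~\cite{Wil}, the conclusion of~(ii) would imply that $\mathsf{NEXP}$ has no polynomial-size formulas.

\section{The general barrier}\label{sec:general}

We now show that, for relativizing arguments, no substantially larger speed-up and no collapse can be extracted from Turing kernels.

\begin{theorem}\label{thm:main}
For every $0<\delta\le1$ there is an oracle $A$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\PH^A$ is infinite. In particular, $\NP^A\not\subseteq\coNP^A/\mathsf{poly}$.
\item A parameterized problem in $\NP^A$ has a polynomial Turing kernel relative to $A$ if and only if it lies in $\EXPT^A$.
\item No deterministic algorithm with access to $A$ solves $\CSAT^A$ in time $2^{k-k^\delta}n^{\Oh(1)}$.
\end{enumerate}
\end{theorem}

Throughout, let $c:=\lceil2/\delta\rceil\ge2$. We use four disjoint families of positions, tagged $\mathsf H$, $\mathsf W$, $\mathsf E$, and $\mathsf X$. The last family is reserved for diagonalization.

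\subsection{Keys and locks}\label{sec:locks}

A \emph{candidate} is a triple $e=(M,D,a)$ with an integer $a\ge2$. Here $M$ is a nondeterministic oracle machine with binary choices that is clocked at $n^a$ steps, and $D$ is a deterministic oracle machine clocked at $2^{k^a}n^a$ steps.

A \emph{key} of $e$ of \emph{size} $s\ge2$ is a triple $v=(e,s,\nu)$ with $\nu\in\{0,1\}^s$. Its \emph{witness positions} are the strings $\langle\mathsf W,v,h,z\rangle$ with \emph{height} $0\le h<2^{5s}$ and $z\in\{0,1\}^{2s}$. They are encoded with a common length $\Oh_e(s)$. Let $\rho_v(A)$ be the largest height of a witness position of $v$ that has value $1$ in $A$, or $0$ if there is none. The \emph{secret} of $v$ is $\rho_v(A)\bmod2^s$.

Call an instance $x$ \emph{hard} for $e$ if $n\le2^{k^a}$. For such an instance put
\[s:=\big((a+1)k^a\big)^c\qquad\text{and}\qquad g:=n^{b},\]
where the constant $b=b(e)$ is chosen below. Note that $D$ takes at most $2^{s^{1/c}}$ steps on $x$. For every $r\in\{0,1\}^s$, the triple $\lambda=(e,x,r)$ is a \emph{lock} of $e$ of \emph{size} $s$ and \emph{weight} $g(\lambda):=g$. Its keys are
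\[v_i:=(e,s,\pi_{e,x,i}(r))\qquad\text{for }i\in[16g],\]
where each $\pi_{e,x,i}$ is a permutation of $\{0,1\}^s$. We write $K(\lambda)$ for the set of these keys, and $K(\Lambda)$ for the union over a set $\Lambda$ of locks. The \emph{cells} of $\lambda$ are the positions $\langle\mathsf E,\lambda,\kappa\rangle$ with $\kappa\in\{0,\dots,2^s-1\}^{16g}$. The \emph{star} of $\lambda$ in $A$ is the cell in which $\kappa$ lists the secrets of $v_1,\dots,v_{16g}$.

Choose $b\ge a$ so large that the name of $\lambda$ and the witness positions of its keys are shorter than $g$, and that its cells can be padded to length exactly $g^2$. Then there are fewer than $2^g$ locks of weight at most $g$. On input $x$, the machine $M$ reads only positions of length at most $g$.

A set $F$ of keys \emph{covers} $\lambda$ if $K(\lambda)\subseteq F$. We need that few keys cover only few locks.

\begin{lemma}\label{lem:expand}
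The permutations can be chosen such that the following holds for all $s_0$. If $F$ is a set of at most $2^{s_0/2}$ keys, each of size at least $s_0$, then the locks covered by $F$ have total weight at most $|F|/2$.
\end{lemma}
\begin{proof}
All keys of a lock have the same $e$ and $s$, so we may treat each pair $(e,s)$ separately. Choose the permutations independently and uniformly. Fix a set $F$ of $f$ keys, where $1\le f\le2^{s/2}$. A random permutation maps $j$ given points into a given set of size $f$ with probability at most $(f/2^s)^j$. Hence a set $\Lambda$ of locks of total weight more than $f/2$ is covered with probability at most
\[\prod_{\lambda\in\Lambda}2^{-8sg(\lambda)}\le2^{-2sf}\prod_{\lambda\in\Lambda}2^{-4sg(\lambda)}.\]
The sum of the last product over all $\Lambda$ is at most $\exp(\sum_{g\ge1}2^g2^{-4sg})<2$. Summing over $F$ bounds the failure probability by $\sum_{f\ge1}2^{sf}\cdot2\cdot2^{-2sf}=2/(2^s-1)<1$.
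\end{proof}

Fix such permutations and store their tables, bit by bit, in the $\mathsf H$-positions. All oracles below have these values there.

\subparagraph{Conditions}
The oracle is built in stages. A \emph{condition} consists of values for all positions up to some length, which we call \emph{frozen}, and a list $e_1,\dots,e_p$ of \emph{active} candidates in the order of their activation. A lock of an active candidate is \emph{active} if its cells were not yet frozen when the candidate was activated. An oracle $A$ is \emph{legal} if it has the frozen values and
\begin{equation}\label{eq:code}
A(\text{star of }\lambda)=M^A(x)\qquad\text{for every active lock }\lambda=((M,D,a),x,r).
\end{equation}
We only use conditions that have a legal oracle. Any oracle with the frozen values can then be \emph{repaired}: go through the active locks by increasing weight, and overwrite each star according to~\eqref{eq:code}. The location and the new value of a star depend only on shorter positions. Thus the repair changes no frozen position, and its result is legal.

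We change a condition in two ways. We may \emph{freeze} a longer initial part of a legal oracle. We may also \emph{activate} a candidate $(M,D,a)$, but only if $M^A(x)=D^A(x)$ for all legal $A$ and all $x$. Either operation replaces the set of legal oracles by a nonempty subset.

\subsection{Low locks}\label{sec:low}

Fix a condition and let $t$ be a sufficiently large integer. Hidden constants may depend on the condition. From now on, keys are keys of active candidates and locks are active locks. A key or lock is \emph{low} if its size is at most $t^c$, and \emph{high} otherwise. As $t$ is large, no witness position of a high key is frozen.

Low keys may be short enough to be found by exhaustive search. We show that this does little harm, because the content of a low lock can be recomputed by running $D$. Some care is needed, as $D$ may read positions that are longer than the cells of that lock.

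Give the value $0$ to all unfrozen witness positions of low keys. These positions, the frozen positions, and the $\mathsf H$-positions are called \emph{fixed}. They determine where the stars of the low locks are. For $0\le i\le p$, a position is \emph{$i$-free} if it is neither fixed nor the star of a low lock of $e_1,\dots,e_i$. An oracle $A$ is \emph{$i$-good} if
\begin{itemize}
\item it has the fixed values and satisfies~\eqref{eq:code} for the locks of $e_1,\dots,e_i$, and
\item $\rho_v(A)+i\cdot2^s<2^{5s}$ for every high key $v$ of $e_1,\dots,e_i$, where $s$ is the size of $v$.
\end{itemize}
For $i=p$ we say \emph{free} and \emph{good}. Good oracles are legal.

Let $Y$ be an oracle with the fixed values such that $\rho_v(Y)+(i+1)2^s<2^{5s}$ for all high keys $v$ of $e_1,\dots,e_i$. Its \emph{$i$-perturbation} $\widetilde Y$ is defined as follows. For each such key, choose $\Delta\in[2^s]$ and $z\in\{0,1\}^{2s}$ uniformly and set $\langle\mathsf W,v,\rho_v(Y)+\Delta,z\rangle$ to $1$. Then repair the locks of $e_1,\dots,e_i$. The result is $i$-good. Since the strings $z$ and the new secrets are uniform,
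\begin{equation}\label{eq:perturb}
\Pr[\widetilde Y(\xi)\ne Y(\xi)]\le2^{-t^c}\qquad\text{for every $i$-free position }\xi.
\end{equation}

\begin{lemma}\label{lem:low}
There is a number $d=2^{t(\log t)^{\Oh(1)}}$ such that every position $\xi$ has a decision tree of depth at most $d$ that computes $A(\xi)$ on all good oracles $A$ and reads only free positions of length at most $|\xi|$.
\end{lemma}
\begin{proof}
We prove the statement for $i$-good oracles and $i$-free positions, with a bound $d_i$, by induction on $i$. For $i=0$ we take $d_0=1$.

Let $i\ge1$, let $e_i=(M,D,a)$, and let $\lambda=(e_i,x,r)$ be a low lock of weight $g$. The machine $D$ makes at most $2^t$ queries on $x$. Answer them with the trees for $i-1$. This gives a tree $T$ of depth at most $2^td_{i-1}$ over $(i-1)$-free positions. Every $(i-1)$-good oracle $B$ was legal just before $e_i$ was activated, so $T(B)=D^B(x)=M^B(x)$. Obtain $T_\lambda$ from $T$ by answering $0$ to all queries longer than $g$.

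\begin{claim}
$T_\lambda(A)=M^A(x)$ for every $i$-good oracle $A$.
\end{claim}
\begin{claimproof}
Obtain $Y$ from $A$ by setting to $0$ all positions that are longer than $g$ and not fixed. Then $T_\lambda(A)=T(Y)$. Take $(i-1)$-perturbations $\widetilde A$ and $\widetilde Y$ with the same random choices. They agree up to length $g$, because the witness positions of a key have a common length and the repair proceeds by length. Hence $M^{\widetilde A}(x)=M^{\widetilde Y}(x)$.

We have $2\cdot2^td_{i-1}\cdot2^{-t^c}<1$. By~\eqref{eq:perturb}, there are random choices for which $T(\widetilde A)=T(A)$ and $T(\widetilde Y)=T(Y)$. Since $A$, $\widetilde A$, and $\widetilde Y$ are $(i-1)$-good,
\[T_\lambda(A)=T(Y)=T(\widetilde Y)=M^{\widetilde Y}(x)=M^{\widetilde A}(x)=T(\widetilde A)=T(A)=M^A(x).\qedhere\]
\end{claimproof}

So $T_\lambda$ computes the value of the star of $\lambda$ on $i$-good oracles. If it reads a position that is not $i$-free, then this is the star of a low lock $\mu$ of $e_i$ with $g(\mu)^2\le g(\lambda)$. Start from the tree for $\xi$ given by the induction hypothesis, and recursively replace each query to such a star by the corresponding tree $T_\mu$. The weights of low locks lie between $2$ and $2^{\Oh(t)}$, so the recursion has depth $\Oh(\log t)$. Queries are only replaced by shorter ones. Thus we can take $d_i=(2^td_{i-1})^{\Oh(\log t)}$. As $p$ is constant, the lemma follows.
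\end{proof}

This already allows us to defeat fast algorithms for \CSAT.

\begin{lemma}\label{lem:time}
Let $P$ be a deterministic oracle algorithm clocked at $2^{k-k^\delta}n^{\Oh(1)}$ steps. Every condition has a legal oracle $A$ such that $P^A$ does not decide $\CSAT^A$.
\end{lemma}
\begin{proof}
Let $k$ be large and $t:=\lceil(2k)^{1/c}\rceil$, so that $d=2^{o(k^\delta)}$. Let $C$ be the circuit of size $k^{\Oh(1)}$ that maps $z\in\{0,1\}^k$ to the value of $\langle\mathsf X,z\rangle$. By Lemma~\ref{lem:low}, a tree $T$ of depth less than $2^k$ over free positions computes the output of $P$ on $C$ for all good oracles.

Let $Y_0$ be $0$ on all positions that are not fixed. Some position $\langle\mathsf X,z\rangle$ with $|z|=k$ is not read by $T$ on $Y_0$. Set it to $1$ to obtain $Y_1$. By~\eqref{eq:perturb} there are $p$-perturbations with $T(\widetilde Y_0)=T(Y_0)=T(Y_1)=T(\widetilde Y_1)$. Both are good, and $C$ is satisfiable relative to exactly one of them.
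\end{proof}

\subsection{High locks}\label{sec:high}

The content of a high lock is a nondeterministic function of lighter locks, whose contents are again of this form. Unrolling this recursion could add alternations at every step. We show that, for random keys, the whole recursion has a short certificate.

Let $w$ be an integer with $t\le w\le2^{t(\log t)^{\Oh(1)}}$. A \emph{lock system} consists of
\begin{itemize}
\item a finite set $\mathcal V$ of high keys,
\item a linearly ordered set $\mathcal L$ of high locks of weight at most $w/16$, with all keys in $\mathcal V$, and
\item for each $\lambda\in\mathcal L$, at most $2^{g(\lambda)}$ decision trees of depth at most $w$, which read only witness positions of keys in $\mathcal V$ and cells of earlier locks in $\mathcal L$.
\end{itemize}
The \emph{terms} of $\lambda$ are the accepting paths of its trees, viewed as conjunctions of literals and listed in a fixed order.

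We make the following independent random choices, where $s$ is the size of the key $v\in\mathcal V$.
\begin{itemize}
\item $u_v$ is uniform in $\{0,\dots,2^s-1\}$.
\item $y_v$ equals $2^{4s-1}-j$ with probability $\theta_v(1-\theta_v)^j$ for $j=0,1,\dots$, where $\theta_v:=2^{-2s}$.
\item Each witness position of $v$ is \emph{marked} with probability $2^{-s}$.
\item Each cell $\xi$ of a lock in $\mathcal L$ gets a uniform bit $G(\xi)$.
\end{itemize}
A witness position of $v$ of height $h$ has \emph{level} $\lfloor h/2^s\rfloor$. Its value is $1$ if and only if it is marked and $h\le2^sy_v+u_v$. In this subsection the star of a lock is the cell addressed by the numbers $u_v$ of its keys. Every other cell $\xi$ has value $G(\xi)$. The star of $\lambda$ has value $\val(\lambda)$, which is $1$ if and only if some term of $\lambda$ is true. This is well defined along the order of $\mathcal L$.

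\begin{definition}\label{def:settled}
For $O\subseteq\mathcal L$, call a literal \emph{visible} unless its position is the star of a lock outside $O$. The set $O$ is \emph{settled} if for every $\lambda\in O$, either some term of $\lambda$ consists of true visible literals, or every term of $\lambda$ contains a false visible literal.
\end{definition}

\begin{lemma}\label{lem:high}
If $t$ is large enough, then in every lock system the following holds with probability at least $0.99$: each lock belongs to a settled set of size at most $2w^3$.
\end{lemma}
\begin{proof}
Put $\eta:=(p+1)2^{-t^c}$ and $R:=5w^3$. Every high key has $2^{-s}\le\eta$. Each candidate has $2^s$ keys of size $s$, so $\sum_{v\in\mathcal V}\theta_v\le\eta$. For large $t$ we have $\eta\le w^{-5}$, and Lemma~\ref{lem:expand} applies to all sets of at most $5w^3$ high keys.

\begin{claim}\label{claim:few}
With probability at least $1-16w\eta$, every true term of every lock $\lambda$ contains fewer than $g(\lambda)$ marked positions.
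\end{claim}
\begin{claimproof}
Fix a tree of a lock of weight $g$ and follow its actual path. Call a query a \emph{hit} if its position is marked or is a star. There are at most $(2w)^g$ ways to specify the times and the answers of the first $g$ hits. Fix one of them, and fix $G$. A query that is not a hit returns $0$ at a witness position and $G(\xi)$ at a cell $\xi$. So the $g$ positions that must be hits are now determined.

Suppose that $j$ of them are cells. They can all be stars only if they belong to $j$ different locks. By Lemma~\ref{lem:expand} these locks have at least $j$ keys, and $u_v$ is prescribed for each of them. The other $g-j$ positions must be marked. All this has probability at most $\eta^g$. Summing over the specifications, trees, and locks gives $\sum_{g\ge1}(8w\eta)^g\le16w\eta$.
\end{claimproof}

Fix a lock $\lambda_0$. Algorithm~\ref{alg:settle} constructs a settled set containing $\lambda_0$. It breaks ties in a fixed way and is used only in the analysis. It maintains a set $F$ of revealed keys, and ``covered'' refers to the current $F$. A term is \emph{alive} if
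\begin{enumerate}[label=(\roman*)]
\item its literals on witness positions of keys in $F$ are true,
\item for each of its positive literals on a witness position of a key $v\notin F$, the position is marked and has level at most $y_v$, and
\item its literals on cells are true, except possibly those on stars of uncovered locks.
\end{enumerate}
An alive term is \emph{firm} if all levels in~(ii) are strictly less than $y_v$. A round of the algorithm that chooses a term $T$ is a \emph{surprise} if at least one of the following holds at the time of the choice.
\begin{enumerate}[label=(\Alph*)]
\item $T$ is not firm.
\item $T$ is firm and has a negative literal on a marked position of a key outside $F$.
\item $T$ contains the star of an uncovered lock.
\end{enumerate}

\begin{algorithm}[t]
\caption{Finding a settled set that contains $\lambda_0$.}\label{alg:settle}
\begin{algorithmic}[1]
\State $F\gets K(\lambda_0)$ and $O\gets\emptyset$
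\Loop\Comment{one round}
\While{some set $\Lambda$ of at most $w$ uncovered locks has $|K(\Lambda)\setminus F|<|\Lambda|$}\label{step:close}
\State $F\gets F\cup K(\Lambda)$
\EndWhile
\State \textbf{if} all covered locks are in $O$ \textbf{then return} $O$
\State Let $\lambda$ be the first covered lock outside $O$
\If{no term of $\lambda$ is alive}
\State Add $\lambda$ to $O$ and record the value $0$
\Else
\State Choose the first firm term $T$ of $\lambda$, or the first alive term if none is firm
\State \textbf{if} the round is not a surprise \textbf{then} add $\lambda$ to $O$ and record the value $1$
\State Add to $F$ the keys of the marked positions in $T$ and of the locks with a star in $T$\label{step:reveal}
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

The set $O$ is always settled, and the recorded values are correct. Indeed, all covered locks before $\lambda$ are in $O$. So a term that is not alive has a false visible literal, and a term chosen without surprise consists of true visible literals. In particular, (iii) can be tested using the recorded values. It remains to bound the number of surprises.

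\begin{claim}\label{claim:AB}
The probability that at least $w$ of the first $R$ rounds satisfy (A) or (B) is at most $(2Rw\eta)^w$.
\end{claim}
\begin{claimproof}
Fix $G$ and all $u_v$, and consider the moment at which a round selects $\lambda$. The \emph{history} lists the sets $F$ and $O$ so far, the chosen terms and whether they were firm, and the numbers $y_v$ and the marks of all $v\in F$. It determines which earlier rounds were surprises, and of which types.

Fix a history. Let $\mathcal D$ be the set of outcomes for the numbers $y_v$ and the marks of the keys $v\notin F$ that lead to it. Then $\mathcal D$ is \emph{decreasing}, that is, closed under lowering some $y_v$ and under removing a mark. To see this, consider what an earlier round requires. Certain terms must not be firm, or not be alive. The positions of the chosen term whose keys were not revealed must be unmarked. These requirements are decreasing. Finally, the chosen term must be firm, or alive. This concerns only keys in $F$, by Step~\ref{step:reveal}.

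Let $\mathcal D'\subseteq\mathcal D$ be the set of outcomes in which no term of $\lambda$ is firm. It is also decreasing. Lower $y_v$ by one for all $v\notin F$ simultaneously. This map is injective and multiplies probabilities by $\prod_{v\notin F}(1-\theta_v)\ge1-\eta$. It sends each outcome in $\mathcal D'$ to an outcome in $\mathcal D'$ in which no term is alive. So the outcomes in $\mathcal D'$ with an alive term have probability at most $\eta\Pr[\mathcal D']$. Hence (A) has probability at most $\eta$ given the history.

For (B), condition also on $T$ being the first firm term. Consider a negative literal of $T$ on a witness position of a key outside $F$. Removing the mark from this position preserves the event we conditioned on. So the position is marked with conditional probability at most $\eta$, and (B) has probability at most $w\eta$.

Thus each round satisfies (A) or (B) with probability at most $2w\eta$, whatever the history. A union bound over the sets of $w$ rounds proves the claim.
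\end{claimproof}

\begin{claim}\label{claim:C}
The probability that at least $w$ of the first $R$ rounds satisfy (C) is at most $\sum_{J\ge w}(2Rw\eta)^J$.
\end{claim}
\begin{claimproof}
The \emph{trace} of a run is the set of pairs $(i,j)\in[R]\times[w]$ such that the $j$th literal of the term chosen in round $i$ is on the star of an uncovered lock. There are at most $(Rw)^J$ traces of size $J$. It suffices to show that a fixed trace $H$ of size $J$ has probability at most $(2\eta)^J$.

If the trace is $H$, then its $J$ literals lie on stars of different locks, because Step~\ref{step:reveal} makes each of these locks covered. The run does not depend on the bits of $G$ at stars. Given all other random choices, $G$ therefore satisfies these $J$ literals with probability $2^{-J}$. Let $\mathcal E$ be the event that the trace is $H$ and that $G$ satisfies its literals. We have to show $\Pr[\mathcal E]\le\eta^J$.

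Fix $G$, all $y_v$, and all marks. The \emph{blind run} performs the first $R$ rounds with two changes. In~(iii), it requires that $G$ satisfies all literals on cells of uncovered locks. In~(C) and in Step~\ref{step:reveal}, it treats exactly the literals listed in $H$ as stars of uncovered locks. For stars of covered locks it uses its recorded values. Thus it looks at $u_v$ only after $v$ has entered $F$.

On $\mathcal E$, the blind run coincides with the real run, by induction on the rounds. Indeed, a term that is alive or firm in the blind run is so in the real run. Conversely, the term chosen by the real run keeps its status in the blind run, because $G$ satisfies its listed literals.

Consider a round of the blind run with $j$ listed literals. For $\mathcal E$ to hold, they must be on the stars of $j$ different uncovered locks. By Step~\ref{step:close}, these locks have at least $j$ keys outside $F$. The literals prescribe $u_v$ for each of these keys, and none of these numbers has been looked at. Given the blind run so far, they all match with probability at most $\eta^j$. The keys then enter $F$. Multiplying over the rounds gives $\Pr[\mathcal E]\le\eta^J$.
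\end{claimproof}

We have $2Rw\eta\le\frac14$ and $|\mathcal L|\le2^w$. So, except with probability $16w\eta+2^w\cdot3\cdot4^{-w}\le0.01$, the event of Claim~\ref{claim:few} holds and for every $\lambda_0$ there are at most $2w-2$ surprises in the first $R$ rounds. Assume this, and count the keys added during these rounds.

We start with at most $w$ keys. In a surprise, Step~\ref{step:reveal} adds at most $w^2$ keys. In any other round it adds at most $g(\lambda)-1$ keys, where $\lambda$ is the covered lock that enters $O$. Each iteration of Step~\ref{step:close} adds fewer keys than the number of locks it makes covered. Hence, at all times,
\[|F|\le2w^3+\sum_{\lambda\text{ covered}}g(\lambda).\]
As long as $|F|\le5w^3$, the sum is at most $|F|/2$ by Lemma~\ref{lem:expand}, and so $|F|\le4w^3$. No single addition has more than $w^2$ keys. Therefore $|F|\le4w^3$ throughout, and at most $2w^3$ locks are covered. Each round but the last is a surprise or adds a covered lock to $O$. So the algorithm stops within $2w^3+2w<R$ rounds. It returns a settled set of size at most $2w^3$ that contains $\lambda_0$.
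\end{proof}

We can now defeat machines with a bounded number of alternations. For $j\ge1$ let $q:=j+6$, and define a language $Z_j^A$ as follows. The input is a list $f$ of $q$ fan-ins in binary. It describes a read-once formula with the alternation pattern of $\mathsf{Sipser}_q$. Give the leaf with address $\alpha$ the value $A(\langle\mathsf X,f,\alpha\rangle)$, and accept if the formula is true. With one quantifier per layer, we see that $Z_j^A\in\PH^A$ for every $A$.

\begin{lemma}\label{lem:ph}
Let $P$ be a polynomially clocked $\Sigma_j$ oracle machine. Every condition has a legal oracle $A$ such that $P^A$ does not decide $Z_j^A$.
\end{lemma}
\begin{proof}
Let $f$ describe $\mathsf{Sipser}_q$ with $N$ variables, for large $N$. Then $|f|=\Theta(\log N)$, and the $N$ leaf positions are not frozen. Let $\ell=(\log N)^{\Oh(1)}$, with $\ell\ge\log N$, bound the running time of $P$ on $f$. Put $t:=\lceil\sqrt{\log N}\rceil$ and $w:=16\ell d$, with $d$ from Lemma~\ref{lem:low}. Then $w=2^{t(\log t)^{\Oh(1)}}=N^{o(1)}$.

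Let $\mathcal V$ consist of the high keys whose witness positions have length at most $\ell$. Let $\mathcal L$ consist of the high locks whose cells have length at most $\ell$, ordered by weight. Set to $0$ all free positions other than these witness positions, these cells, and the leaves.

For $\lambda=((M,D,a),x,r)\in\mathcal L$, each sequence of nondeterministic choices of $M$ on $x$ gives a decision tree of depth at most $g(\lambda)$. Answer its queries by Lemma~\ref{lem:low}. We obtain at most $2^{g(\lambda)}$ trees of depth at most $w$. They read only free positions of length at most $g(\lambda)$, so the cells they read belong to earlier locks. Hence every assignment $X\in\{0,1\}^N$ to the leaves yields a lock system.

Let $\omega$ be an outcome of the random choices made before Definition~\ref{def:settled}. Give the leaves the values $X$, the witness positions of $\mathcal V$ their values under $\omega$, and the cells of $\mathcal L$ the values $G$. Let $A(X,\omega)$ be the repair of this oracle.

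Call $\omega$ \emph{regular} if every $v\in\mathcal V$ has $y_v\ge0$ and a marked position of height $2^sy_v+u_v$. A key of size $s$ violates this with probability at most $\exp(-2^{2s-1})+\exp(-2^s)$. So $\omega$ is regular with probability at least $0.99$. In that case $\rho_v=2^sy_v+u_v$ for all $v\in\mathcal V$. Thus $A(X,\omega)$ is good and its stars in $\mathcal L$ are those of the lock system. By Lemma~\ref{lem:low} and induction along $\mathcal L$, the star of $\lambda$ has value $\val(\lambda)$ in $A(X,\omega)$.

\begin{claim}\label{claim:depth}
For every $\omega$ and $\lambda\in\mathcal L$ there is a circuit in the variables $X$, of depth $3$ and size $2^{w^{\Oh(1)}}$, that outputs $\val(\lambda)$ whenever $\lambda$ belongs to a settled set of size at most $2w^3$.
\end{claim}
\begin{claimproof}
Here we keep the literals on leaves in the terms. Each lock has at most $2^{2w}$ terms. The top gate is an OR over all choices of a set $O\ni\lambda$ of at most $2w^3$ locks, bits $\beta_\mu$ for $\mu\in O$ with $\beta_\lambda=1$, and a term of visible literals for each $\mu$ with $\beta_\mu=1$. Give the star of each $\mu\in O$ the value $\beta_\mu$. Check that the chosen terms are true, and that every term of every $\mu$ with $\beta_\mu=0$ has a false visible literal. Since $\omega$ is fixed, this check is a CNF formula in $X$.

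If the check succeeds, then $\beta_\mu=\val(\mu)$ for all $\mu\in O$ by induction along the order, and so $\val(\lambda)=1$. Conversely, if $\val(\lambda)=1$, then a small settled set containing $\lambda$ yields a successful choice.
\end{claimproof}

We now translate $P$ into a circuit in the usual way~\cite{FSS}. Its quantifiers give $j$ layers of gates. On good oracles, each remaining deterministic computation is a decision tree of depth at most $\ell d\le w$ over free positions. We write it as a DNF formula. For fixed $\omega$, its only non-constant inputs are leaves and stars of locks in $\mathcal L$. Replace the stars by the circuits of Claim~\ref{claim:depth}, and push negations to the inputs. This gives a circuit $C_\omega$ in $X$ of depth at most $j+5=q-1$ and size $2^{w^{\Oh(1)}}=2^{N^{o(1)}}$.

By Lemma~\ref{lem:high}, for each $X$ we have $C_\omega(X)=P^{A(X,\omega)}(f)$ with probability at least $0.98$. Fix an $\omega$ for which this holds for at least $98\%$ of all $X$. By Theorem~\ref{thm:rst}, $C_\omega$ agrees with $\mathsf{Sipser}_q$ on at most $60\%$ of all $X$. So for some $X$, the machine $P$ errs on $f$ relative to the legal oracle $A(X,\omega)$.
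\end{proof}

\subsection{Constructing the oracle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with no frozen positions and no active candidates. Handle the following countably many requirements one at a time, freezing at least one more length after each.
\begin{itemize}
\item For a candidate $(M,D,a)$: if $M^B(x)\ne D^B(x)$ for some legal $B$ and some $x$, freeze enough of $B$ to preserve this. Otherwise activate the candidate.
\item For a machine $P$ as in Lemma~\ref{lem:time}, or a pair $(j,P)$ as in Lemma~\ref{lem:ph}: take a legal oracle on which $P$ errs, and freeze enough of it to preserve the error.
\end{itemize}
Let $A$ be the limit. Each instance of~\eqref{eq:code} involves finitely many positions, so $A$ is legal for every condition that occurred. Statement~(c) is immediate. We also have $Z_j^A\in\PH^A\setminus\Sigma_j^{\mathsf P,A}$ for every $j$. This gives~(a), since Yap's theorem~\cite{Yap} relativizes.

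For~(b), a problem with a polynomial Turing kernel lies in $\EXPT^A$, as the queries can be answered by exhaustive search. Conversely, let $Q\in\NP^A\cap\EXPT^A$. There is a candidate $e=(M,D,a)$ such that both $M^A$ and $D^A$ decide $Q$. It must have been activated. We give a Turing kernel into
\[L^A:=\{(v,h)\mid\rho_v(A)\ge h\}.\]
This language is in $\NP^A$: for $h>0$, guess a witness position of $v$ with value $1$ and height at least $h$.

If the instance $x$ is not hard, run $D$, which takes at most $n^{a+1}$ steps. The finitely many hard instances with inactive locks are answered from a table. Otherwise let $\lambda:=(e,x,0^s)$. Read its $16g$ keys from the $\mathsf H$-positions. For each key $v$, find $\rho_v(A)$ by binary search with $5s$ queries to $L^A$. Then output the value of the star of $\lambda$. By~\eqref{eq:code}, this is $M^A(x)$. The running time is polynomial in $n$, and the queries to $L^A$ have length $\Oh(s)=k^{\Oh(1)}$.
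\end{proof}

\subsection{Consequences}

A lower bound for any problem in the hierarchies of Hermelin et al., or for \textsc{Independent Set} parameterized by treewidth, would be a lower bound for a problem in $\NP\cap\EXPT$. Theorem~\ref{thm:main} applies to this weakest conclusion.

\begin{corollary}
No relativizing proof derives, from the assumption that the polynomial hierarchy is infinite, that some problem in $\NP\cap\EXPT$ has no polynomial Turing kernel. This remains true if one also assumes, for a fixed $\delta>0$, that \CSAT{} cannot be solved in time $2^{k-k^\delta}n^{\Oh(1)}$.
\end{corollary}

If the second assumption is made for all $\delta>0$, then Theorem~\ref{thm:speedup} is such a proof. Note also that the binary searches of our kernels can run in parallel. So the barrier already holds for Turing kernels with $k^{\Oh(1)}$ rounds of queries.

Following~\cite{FF}, a language is \emph{adaptively random-self-reducible} if a randomized polynomial-time algorithm decides it with bounded error using adaptive queries to the language itself, such that for every $i$ the distribution of the $i$th query depends only on the input length.

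\begin{corollary}\label{cor:rsr}
There is an oracle $A$ relative to which the polynomial hierarchy is infinite and the $\NP^A$-complete language $\CSAT^A$ is adaptively random-self-reducible.
\end{corollary}
\begin{proof}
Take $A$ from Theorem~\ref{thm:main}, and parameterize a circuit by the length of its encoding. The resulting problem lies in $\NP^A\cap\EXPT^A$, so an active candidate $e$ decides it. All sufficiently long instances $x$ are hard and have active locks. The numbers $s$ and $g$ depend only on the length. Run the kernel above with the lock $(e,x,r)$ for a uniformly random $r$, and translate its queries into $\CSAT^A$ by a fixed reduction. The output is always correct. Each query of the $i$th binary search is determined by $A$, its place in the search, and the key $(e,s,\pi_{e,x,i}(r))$. This key is uniform among the keys of $e$ of size $s$, whatever $x$ is.
\end{proof}

The distribution of these queries need not be efficiently samplable. The corollary therefore does not address the adaptive case of the theorem of Bogdanov and Trevisan~\cite{BT}.

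\section{Conclusion}

We have constructed an oracle relative to which the polynomial hierarchy is infinite, while every problem in $\NP$ that could have a polynomial Turing kernel has one. This explains why the arguments behind the lower bounds for ordinary kernels have not carried over to adaptive Turing kernels. It also identifies the savings $2^{k^{\Omega(1)}}$ over exhaustive search as the threshold for relativizing lower bounds from \CSAT.

The unrelativized question remains open. A natural next step is to decide whether the barrier extends to proofs that use arithmetization. If it does not, such proofs may be a way to show that the loss in the approximate Turing kernels of~\cite{HKP} is necessary unless the polynomial hierarchy collapses.

\end{document}
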